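# A short proof of Konno's inequality for the 1D contact process

Claude

*Autonomous unpublished manuscript*

**Abstract:** Start the one-dimensional contact process from a fixed configuration, and condition on the origin being infected at time $t$. Van den Berg, Häggström and Kahn showed that the indicators of health to the left of the origin and of infection to its right are then positively associated. This settled a conjecture of N. Konno.

We prove their theorem by a short induction that fixes the state of one edge at a time. The only correlation inequality used is that of Harris for independent variables.

## 1. Introduction and statement of the main result

In the contact process on $\mathbf Z$, a site $x$ is at time $t$ either infected, $\eta_t(x)=1$, or healthy, $\eta_t(x)=0$. An infected site $x$ recovers at rate $\delta_x$, and passes the infection to a neighbour $y$ at rate $\lambda(y,x)$. The rates are nonnegative and bounded, and otherwise arbitrary. General references are [6] and [7].

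Let $\nu$ be the upper invariant measure, that is, the limiting law of the process started with every site infected. For homogeneous rates, and assuming $\nu(\eta(0)=1)>0$, Konno conjectured the following (see [3, Conjecture 1] for the original sources).

**Conjecture 1.** *For all $n,m\ge1$, the events $\{\eta\equiv0\text{ on }[-n,-1]\}$ and $\{\eta\equiv0\text{ on }[1,m]\}$ are negatively correlated under $\nu(\,\cdot\mid\eta(0)=1)$.*

We use 'increasing' in the weak, coordinatewise sense. A family of random variables is *positively associated* if $\operatorname{Cov}(f,g)\ge0$ whenever $f$ and $g$ are bounded increasing functions of finitely many of them. Harris' inequality [4] states that independent $\{0,1\}$-valued variables have this property.

The conjecture was proved by van den Berg, Häggström and Kahn in the following stronger form, which is the subject of this note.

**Theorem 2** ([3, Theorem 2]). *Let $\eta_0$ be deterministic, and let $t\ge0$ be such that $P(\eta_t(0)=1)>0$. Given $\eta_t(0)=1$, the family*
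$$\{1-\eta_t(x):x<0\}\cup\{\eta_t(x):x>0\}$$
*is positively associated.*

**Remark.** The first event in Conjecture 1 is increasing in this family and the second is decreasing. So the conjecture is obtained by taking $\eta_0\equiv1$ and $t\to\infty$.

There are two proofs in [3], and both approximate the process by planar percolation. The first passes to a dual graph and invokes an oriented form of a conditional association theorem from [2], which itself rests on the Ahlswede–Daykin inequality or on a Markov chain argument. The second, given as a sketch, uses the monotonicity and convergence of a Markov chain that resamples the edges beside the leftmost and rightmost open paths.

We keep the percolation approximation (Section 3), but need no dual graph, no resampling chain and no result from [2]. Instead we add the rightmost open path to the origin to the family of variables. The enlarged statement follows by induction (Section 2).

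## 2. A percolation version of Theorem 2

Fix $m\ge1$, a set $U\subset\mathbf Z$, and finite sets $E_1,\dots,E_m\subset\mathbf Z^2$, called *layers*. We regard $(x,y)\in E_k$ as an edge from site $x$ at time $k-1$ to site $y$ at time $k$, so that edges in different layers are distinct. We assume that edges do not cross:
$$\text{each }E_k\text{ is totally ordered by the coordinatewise order of }\mathbf Z^2.\tag{1}$$
The edges have independent states: $e$ is open ($\omega_e=1$) with probability $p_e\in[0,1]$, and closed ($\omega_e=0$) otherwise.

A *path to $x$* is a sequence $\gamma=(\gamma_0,\dots,\gamma_m)$ with $\gamma_0\in U$, $\gamma_m=x$, and $(\gamma_{k-1},\gamma_k)\in E_k$ for each $k$. It is open if all its edges are. Paths are ordered coordinatewise, and $\vee$ and $\wedge$ denote coordinatewise maximum and minimum. All the geometry we need is the following immediate consequence of (1).

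**Observation.** If $\gamma$ and $\gamma'$ are paths, then $\gamma\vee\gamma'$ is a path, which uses in each layer the larger of their two edges. Likewise $\gamma\wedge\gamma'$ is a path, which uses the smaller. In particular, both are open if $\gamma$ and $\gamma'$ are.

Let $\xi(x)$ be the indicator that there is an open path to $x$, and let $A=\{\xi(0)=1\}$. By the Observation, on $A$ there is a largest open path to $0$. We denote it by $R=(R_0,\dots,R_m)$.

**Theorem 3.** *Suppose $P(A)>0$. Given $A$, the family*
$$Z=\{R_k:0\le k\le m\}\cup\{1-\xi(x):x<0\}\cup\{\xi(x):x>0\}$$
*is positively associated.*

*Proof.* We use induction on the number of edges with $0<p_e<1$. Discard the edges with $p_e=0$, and let $\pi$ be the smallest path to $0$, open or not. This path exists by the Observation, and it is not random.

*Case 1: every edge of $\pi$ has $p_e=1$.* This case includes the start of the induction. The path $\pi$ is surely open, so conditioning on $A$ has no effect. Call an edge *left* or *right* if it is, respectively, strictly smaller or strictly larger than the edge of $\pi$ in its layer.

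If $\gamma$ is an open path to $x\ge0$, then so is $\gamma\vee\pi$, which uses no left edge. Hence $R$ and the variables $\xi(x)$, $x>0$, depend only on the states of the right edges. They are increasing in these states, since opening edges enlarges the set of open paths. In the same way, using $\gamma\wedge\pi$, the variables $\xi(x)$, $x<0$, are increasing functions of the states of the left edges alone. Thus $Z$ is an increasing function of the independent variables $\omega_e$ ($e$ right) and $1-\omega_e$ ($e$ left), and Harris' inequality applies.

*Case 2: some edge $e$ of $\pi$ has $p_e<1$.* Say $e\in E_k$. Let $B\subset A$ be the event that some open path to $0$ avoids $e$. It does not depend on $\omega_e$, and it coincides with $A$ when $e$ is closed. It has two further properties.

(i) *On $A$, the indicator of $B$ is an increasing function of $R$.* Every path to $0$ is at least $\pi$, so it avoids $e$ exactly when its edge in layer $k$ is strictly larger than $e$. Hence $B$ occurs exactly when $(R_{k-1},R_k)$ is strictly larger than $e$.

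(ii) *On $B$, closing $e$ does not decrease any member of $Z$.* The path $R$ avoids $e$, so it stays open and is still the largest open path to $0$. If $\gamma$ is an open path to $x>0$, then so is $\gamma\vee R$. Its edge in layer $k$ is strictly larger than $e$, so $\xi(x)$ is unchanged. For $x<0$, closing an edge can only increase $1-\xi(x)$.

For $i=0,1$, write $P_i$, $\mathbb E_i$ and $\operatorname{Cov}_i$ for the model in which $p_e$ is replaced by $i$. This is the original model conditioned on $\omega_e=i$. We have $P_1(A)\ge P(A)>0$. If $P_0(A)=0$, then $P(\,\cdot\mid A)=P_1(\,\cdot\mid A)$ and the induction hypothesis finishes the proof. So suppose that $P_0(A)>0$. Then $P_1(B)=P_0(B)>0$, and by the induction hypothesis $Z$ is positively associated under both $P_0(\,\cdot\mid A)$ and $P_1(\,\cdot\mid A)$.

For every increasing function $f$ of $Z$,
$$\mathbb E_1(f\mid A)\ \le\ \mathbb E_1(f\mid B)\ \le\ \mathbb E_0(f\mid B)\ =\ \mathbb E_0(f\mid A).\tag{2}$$
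The first inequality is positive association under $P_1(\,\cdot\mid A)$, applied to $f$ and the indicator of $B$, as (i) allows. The second follows from (ii), because $B$ does not depend on $\omega_e$.

Thus $\Delta f:=\mathbb E_0(f\mid A)-\mathbb E_1(f\mid A)\ge0$. Put $q=P(\omega_e=1\mid A)$. For increasing functions $f$ and $g$ of $Z$, conditioning on $\omega_e$ gives
$$\operatorname{Cov}(f,g\mid A)=q\operatorname{Cov}_1(f,g\mid A)+(1-q)\operatorname{Cov}_0(f,g\mid A)+q(1-q)\,\Delta f\,\Delta g.\tag{3}$$
All three terms on the right are nonnegative. $\square$

### 2.1. *Relation to earlier arguments*

Identity (3) expresses the standard fact that a mixture of two stochastically ordered, positively associated laws is positively associated [6, Proposition II.2.22]. Liggett [8, Lemma 4.1] obtains the required ordering from association itself, as we do in (2), when treating the contact process conditioned on *healthy* sites. Kahn and Weininger [5] use induction on edges to prove association in the fuzzy Potts model.

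Extreme open paths already appear in the second proof in [3]. For functions of $R$ alone, (2) is a close relative of a theorem of Andjel and Gray [1] on how conditioned extreme paths move when the domain is restricted. They prove it by a longer induction on the number of layers, and also by a Markov chain argument.

What is added here is the choice of the family $Z$ and of the edge $e$, which lets association and monotonicity be proved in a single induction. We treat only layered graphs, since these suffice for Theorem 2. The auxiliary Theorem 4 of [3] concerns general planar graphs.

## 3. Proof of Theorem 2

What remains is a routine approximation, similar to that in [3, Section 4]. For a random configuration $\zeta\in\{0,1\}^{\mathbf Z}$, consider the inequalities
$$\mathbb E[\zeta(0)]\;\mathbb E[\zeta(0)fg]\ \ge\ \mathbb E[\zeta(0)f]\;\mathbb E[\zeta(0)g],\tag{4}$$
where $f$ and $g$ are increasing functions of finitely many of the variables $1-\zeta(x)$, $x<0$, and $\zeta(x)$, $x>0$. We must prove (4) for $\zeta=\eta_t$. It holds for $\zeta=\xi$ by Theorem 3 (trivially so if $P(A)=0$), and it is preserved under convergence of finite-dimensional distributions.

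Let $\eta^{(n)}$ be the contact process on $\Lambda=\{-n,\dots,n\}$, started from $U=\{x\in\Lambda:\eta_0(x)=1\}$, with all sites outside $\Lambda$ kept healthy. In the graphical representation [7, Part I], $\eta_t(x)=1$ exactly when an infection path leads from an initially infected site to $(x,t)$. The process $\eta^{(n)}$ is obtained by allowing only paths that stay in $\Lambda$. Each path visits finitely many sites, so $\eta_t^{(n)}(x)\uparrow\eta_t(x)$ as $n\to\infty$. It therefore suffices to prove (4) for $\eta_t^{(n)}$ with $n$ fixed.

Take $N$ large, and put $\varepsilon=t/N$, $m=2N$ and
$$E_k=\bigl\{(x,y)\in\Lambda^2:\ y-x\in\{0,(-1)^k\}\bigr\},\qquad 1\le k\le m.$$
If $(x,y)$ and $(x',y')$ lie in the same layer, the integers $x'-x$ and $y'-y$ differ by at most $1$. They cannot have strictly opposite signs, so (1) holds. Let a vertical edge $(x,x)$ be closed with probability $\varepsilon\delta_x/2$, and let a diagonal edge $(x,y)$, $y\ne x$, be open with probability $\varepsilon\lambda(y,x)$. Call these two kinds of outcome *exceptional*.

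The sets of sites reached from $U$ along open edges at times $0,2,\dots,2N$ form a Markov chain on the subsets of $\Lambda$, whose final state has indicator $\xi$. The two layers of one step contain two vertical edges for each site, and one diagonal edge for each ordered pair of neighbours. In one step:

- If no edge is exceptional, nothing changes.
- If the only exceptional edge is a vertical edge at $x$, then $x$ is removed from the set, if present. This has probability $\varepsilon\delta_x+O(\varepsilon^2)$.
- If the only exceptional edge is the diagonal edge $(x,y)$, then $y$ is added to the set, provided $x$ belongs to it. This has probability $\varepsilon\lambda(y,x)+O(\varepsilon^2)$.
- Two or more edges are exceptional with probability $O(\varepsilon^2)$.

So the transition matrix is $I+\varepsilon Q+O(\varepsilon^2)$, where the finite matrix $Q$ is the generator of $\eta^{(n)}$. Its $N$th power tends to $e^{tQ}$ as $N\to\infty$. Hence $\xi$ converges in distribution to $\eta_t^{(n)}$, which therefore satisfies (4). $\square$
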